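\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\Lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}{\Omega_{trans}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}

\title{Almost Tight Gabor Frames for Quasicrystals\\ and a Short Proof of Kreisel's Theorem}
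\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kreisel associated to a quasicrystal $\L\subset\R^{2d}$ a module over its twisted groupoid $C^*$-algebra, and proved that this module is finitely generated and projective of dimension $1/\Dens(\L)$. We give a short proof from the inversion formula for the short time Fourier transform. Averaging over a large ball produces multiwindow Gabor frames whose frame operators are within $\eps$ of the identity, on every modulation space and over the whole hull. Projectivity then follows from a power series, and the dimension from letting $\eps\to0$. We also recover the idempotent of an arbitrary Gabor frame and the twisted gap labeling theorem for subsets of $\Z^2$.
\end{abstract}

\section{Introduction}

In Bellissard's description of an aperiodic solid, the observables form a $C^*$-algebra built from the set $\L$ of atomic positions, and a magnetic field twists this algebra by a cocycle \cite{BHZ}. On a spectral gap the integrated density of states is the trace of a projection. The range of the trace on $K_0$ is therefore called the \textbf{gap labeling group}, and one finds elements of it by constructing projective modules and computing their dimensions.

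For a lattice the algebra is a noncommutative torus. Its modules were constructed by Rieffel \cite{Rief} and related to Gabor frames by Luef \cite{Luef}. Kreisel \cite{Kr} carried the construction over to a quasicrystal $\L\subset\R^{2d}$, where time-frequency shifts give a module $\cH_\L$ and a class $[\cH_\L]$ in the $K$-theory of the twisted groupoid algebra $\cA_\sigma$.

His argument has three substantial inputs. The frames come from a nonuniform sampling theorem in \cite{GOR}. Their frame operators are inverted on the modulation space $M^1$ by a Wiener type theorem from the same paper, and then compared across the hull. Finally, the ergodic theorem turns the trace into a frame measure, which is evaluated by a multiwindow version of the density theorem of Balan, Casazza, Heil and Landau \cite{BCHL}. The last two inputs are statements about all frames with good windows. The module, however, does not depend on the frame used to study it. This suggests the following question.

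\begin{question}
Can the frame be chosen so that both the inverse of its frame operator and the trace of its idempotent are evident?
\end{question}

After fixing definitions in Section \ref{prelim}, we construct such frames in Section \ref{existence}.

\begin{theorem}\label{frames}
Let $\L\subset\R^{2d}$ be a quasicrystal and let $0<\eps<1$. There are Schwartz functions $g_1,\dots,g_N$ whose Gabor frame operators $S^T$ satisfy
$$\|S^T-I\|_{M^p\to M^p}\le\eps\quad(T\in\Omega_\L,\ 1\le p\le\infty),\qquad\text{and}\qquad\sum_{i=1}^N\|g_i\|_2^2=\frac1{\Dens(\L)}.$$
In particular, over each $T$ in the hull these windows give a Gabor frame for $L^2(\R^d)$ which is an $M^p$-frame for every $p$.
\end{theorem}

The last sentence is \cite[Theorem 1]{Kr}. The idea is that a quasicrystal, smeared over a large ball, is almost a multiple of Lebesgue measure, and the frame operator of Lebesgue measure is the identity. In Section \ref{projective} we deduce Kreisel's main result, \cite[Theorem 2]{Kr}.

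\begin{theorem}[Kreisel]\label{main}
For every quasicrystal $\L\subset\R^{2d}$, the $\cA_\sigma$-module $\cE_\L$ obtained from $\cH_\L$ by completion is finitely generated and projective. Its class $[\cH_\L]\in K_0(\cA_\sigma)$ has trace $1/\Dens(\L)$, and this number is therefore a gap label.
\end{theorem}

We prove projectivity before completion as well. Since $S^T$ is close to $I$, it is inverted by a power series, and the trace of the resulting projection is close to $\sum\|g_i\|_2^2$. That trace does not depend on $\eps$, so it equals $1/\Dens(\L)$. None of the three inputs above is used. Sections \ref{arbitrary} and \ref{gap} recover further results of \cite{Kr}, and are not needed for Theorems \ref{frames} and \ref{main}.

The closest later work is the following. Enstad and Raum \cite{ER} prove density theorems by passing to Parseval frames for the groupoid of a point set and integrating over the hull with transverse measure theory. Building on \cite{Kr,ER}, Liu, Ma and Zheng \cite{LMZ} construct a Hilbert module over $\cA_\sigma$ for repetitive aperiodic sets and use it to prove a converse to the Balian--Low theorem. Bourne and Mesland \cite{BoMe} obtain finite module frames from groupoid Morita equivalences and spectrally invariant subalgebras. Our proof needs no transverse measure formula, Morita equivalence or spectral invariance.

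Several of its ingredients are familiar. Discretizing a reproducing formula and inverting by a Neumann series is the method of Feichtinger and Gr\"ochenig \cite{FG}, and almost tight frames serve as a substitute for Wiener's lemma in \cite{RVV}. Our averaged frame operator is a sum of localization operators, which D\"orfler, Gr\"ochenig and Romero used to construct multiwindow frames \cite{DG,DR}. The passage from frames to projections follows \cite{Rief,Luef,Kr}, with the Parseval normalization as in \cite{ER}. What we add is the normalized estimate of Theorem \ref{frames} and the observation that it already determines the dimension.

\section{Preliminaries}\label{prelim}

\subsection{The Hull of a Quasicrystal}

As in \cite{Kr}, a \textbf{quasicrystal} is a uniformly discrete, relatively dense set $\L\subset\R^{2d}$ with finite local complexity and uniform cluster frequencies. That is, up to translation it has finitely many patches of each radius, and the number of occurrences of a patch per unit volume in a ball converges as the radius grows, uniformly in the center. The frequency of a single point is the density $D=\Dens(\L)>0$.

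The \textbf{hull} $\Omega_\L$ is the closure of the set of translates of $\L$ in the local matching topology. On any bounded region, each $T\in\Omega_\L$ coincides with some translate of $\L$. Hence the sets in the hull have a common separation constant, and for the balls $B_r$ about the origin
\begin{equation}\label{density}
\frac{\#\big(T\cap(w-B_r)\big)}{|B_r|}\longrightarrow D\qquad\text{uniformly in }T\in\Omega_\L\text{ and }w\in\R^{2d}.
\end{equation}
The \textbf{transversal} $\trans=\{T\in\Omega_\L:0\in T\}$ is compact and totally disconnected, and $T\mapsto T\cap B_r$ is locally constant on it. The patch frequencies, divided by $D$, define its unique invariant probability measure $\mu$. See \cite{BHZ,LMS} for these facts.

\subsection{The Groupoid Algebras of $\L$}

The groupoid of $\L$ is $R_\L=\{(T,z):T\in\trans,\ z\in T\}$, where $(T,z)$ is the arrow written $(T,T-z)$ in \cite{Kr}. With the cocycle $\sigma((x,\omega),(x',\omega'))=e^{-2\pi i x\omega'}$, the operations on $C_c(R_\L)$ are
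\begin{align*}
(a*b)(T,z)&=\sum_{w\in T}a(T,w)\,b(T-w,z-w)\,\sigma(w,z-w),\\
a^*(T,z)&=\overline{\sigma(z,-z)\,a(T-z,-z)}.
\end{align*}
The norm $\|a\|_\cB=\sup_T\sum_{z\in T}|a(T,z)|$ is submultiplicative. The completion of $C_c(R_\L)$ in this norm is a unital Banach algebra $\cB$, consisting of the continuous functions with $\sup_T\sum_{|z|>r}|a(T,z)|\to0$ as $r\to\infty$. Its self-adjoint part
$$L^1_\sigma=\cB\cap\cB^*$$
is the completion in the usual norm $\max(\|a\|_\cB,\|a^*\|_\cB)$. It is a dense $*$-subalgebra of its enveloping $C^*$-algebra $\cA_\sigma=C^*(R_\L,\sigma)$ \cite{Ren}. The trace on $\cA_\sigma$ is given by
$$\Tr(a)=\int_{\trans}a(T,0)\,d\mu(T).$$
For a projection $P\in M_N(\cA_\sigma)$, the \textbf{dimension} of the left module $\cA_\sigma^NP$ is $\sum_i\Tr(P_{ii})$. It depends only on the isomorphism class of the module.

\subsection{Time-Frequency Analysis}

For $z=(x,\omega)$ let $\pi(z)f(t)=e^{2\pi i\omega t}f(t-x)$, so that $\pi(z)\pi(w)=\sigma(z,w)\pi(z+w)$. Fix the unit Gaussian $\phi(t)=2^{d/4}e^{-\pi|t|^2}$ and put
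$$Vf(w)=\langle f,\pi(w)\phi\rangle,\qquad\gamma(w)=|V\phi(w)|=e^{-\pi|w|^2/2}.$$
The \textbf{modulation space} $M^p$ is the Banach space of tempered distributions with $\|f\|_{M^p}=\|Vf\|_p<\infty$. For example $\|\phi\|_{M^1}=\int\gamma=2^d$.

We use the following textbook facts \cite[Chapters 3 and 11]{Gro}. We have $M^1\subset M^p\subset M^\infty=(M^1)^*$, and $M^2=L^2$ isometrically. The shifts $\pi(z)$ are isometries of each $M^p$ and are strongly continuous on $M^1$. Schwartz functions are dense in $M^1$, and $\langle f,\pi(z)g\rangle$ decays rapidly when $f$ and $g$ are Schwartz. Finally, there is the inversion formula
\begin{equation}\label{inversion}
\langle f,h\rangle=\int_{\R^{2d}}Vf(w)\,\overline{Vh(w)}\,dw\qquad(f\in M^\infty,\ h\in M^1).
\end{equation}

For $g\in M^1$ and $T\in\Omega_\L$, the \textbf{analysis}, \textbf{synthesis} and \textbf{frame operators} are
$$C_gf=\big(\langle f,\pi(z)g\rangle\big)_{z\in T},\qquad C_g^*c=\sum_{z\in T}c_z\pi(z)g,\qquad S_g^T=C_g^*C_g.$$
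The Gabor system $\cG(g_1,\dots,g_N,T)=\{\pi(z)g_i:z\in T,\ 1\le i\le N\}$ has frame operator $S^T=\sum_iS^T_{g_i}$. It is a \textbf{frame} if $S^T$ is invertible on $L^2$, and an \textbf{$M^p$-frame} if $f\mapsto(C_{g_i}f)_i$ is bounded below from $M^p$ to $\ell^p(T)^N$. Multiplying the vectors of a system by phases does not change its frame operator, so
\begin{equation}\label{covariance}
S^T\pi(z)=\pi(z)S^{T-z}.
\end{equation}
The next estimate is standard, and we include its proof.

\begin{lemma}\label{schur}
There is a constant $K$, depending only on $\L$, such that $C_g:M^p\to\ell^p(T)$ and $C_g^*:\ell^p(T)\to M^p$ have norm at most $K\|g\|_{M^1}$ for all $T\in\Omega_\L$ and $1\le p\le\infty$. The series defining $C_g^*$ converges weak$^*$ in $M^\infty$.
\end{lemma}

\begin{proof}
By uniform separation there is $K\ge1$ with $\sum_{z\in T}\gamma(w-z)\le K$ for all $T$ and $w$. Formula \eqref{inversion} gives $|Vg|\le|Vg|*\gamma$. Hence the kernel $k(z,w)=|Vg(w-z)|$ satisfies
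$$\int k(z,w)\,dw=\|g\|_{M^1},\qquad\sum_{z\in T}k(z,w)\le K\|g\|_{M^1}.$$
By \eqref{inversion} again, $|C_gf(z)|\le\int k(z,w)|Vf(w)|\,dw$, and Schur's test bounds $C_g$. The case $p=1$ gives the weak$^*$ convergence. Then $|V(C_g^*c)(w)|\le\sum_zk(z,w)|c_z|$, and Schur's test bounds $C_g^*$.
\end{proof}

\subsection{Definition of the Module}\label{module}

Kreisel's module is $\cH_\L=C(\trans,M^1)$, with the supremum norm and the action
$$(a\Psi)(T)=\sum_{z\in T}a(T,z)\,\pi(z)\Psi(T-z).$$
Since $\|a\Psi\|\le\|a\|_\cB\|\Psi\|$, this action of $C_c(R_\L)$ extends to $\cB$. We regard each $g\in M^1$ as a constant element of $\cH_\L$. For $\Phi,\Psi\in\cH_\L$ we define a bounded continuous function on $R_\L$ by
$$[\Phi,\Psi](T,z)=\langle\Phi(T),\pi(z)\Psi(T-z)\rangle.$$

\begin{lemma}\label{bracket}
For $\Phi,\Psi\in\cH_\L$, $a\in\cB$ and $g\in M^1$ we have
$$[a\Phi,\Psi]=a*[\Phi,\Psi],\qquad[\Phi,\Psi]^*=[\Psi,\Phi],\qquad[\Phi,g]\in\cB.$$
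\end{lemma}

\begin{proof}
For $w,z\in T$, the relation $\pi(w)\pi(z-w)=\sigma(w,z-w)\pi(z)$ gives
\begin{equation}\label{gram}
\langle\pi(w)\Phi(T-w),\pi(z)\Psi(T-z)\rangle=\sigma(w,z-w)\,[\Phi,\Psi](T-w,z-w).
\end{equation}
Multiplying by $a(T,w)$ and summing over $w$ proves the first identity. Setting $z=0$ and conjugating proves the second. If $g$ is Schwartz and $\Phi$ is locally constant with Schwartz values, then $[\Phi,g]$ decays rapidly in $z$, uniformly in $T$, and so lies in $\cB$. Such pairs are dense, and $\|[\Phi,g]\|_\cB\le K\|\Phi\|\|g\|_{M^1}$ by Lemma \ref{schur}.
\end{proof}

Not every bracket lies in $\cA_\sigma$ (Remark \ref{rows}), so the $C^*$-completion has to be formed from a dense submodule. Put
$$\cH^1_\L=\{\Psi\in\cH_\L:[\Phi,\Psi]\in\cB\text{ for all }\Phi\in\cH_\L\}.$$
This is an $L^1_\sigma$-module, because $[\Phi,a\Psi]=[\Phi,\Psi]*a^*$. By Lemma \ref{bracket} it contains the constants, hence all locally constant functions, and the bracket of any two of its elements lies in $\cB\cap\cB^*=L^1_\sigma$.

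\begin{definition}
The module $\cE_\L$ is the completion of $\cH^1_\L$ in the norm $\|[\Psi,\Psi]\|_{\cA_\sigma}^{1/2}$.
\end{definition}

Proposition \ref{fgp} will show that this is a norm and that $\cE_\L$ is a Hilbert $\cA_\sigma$-module. Note that no frame has been chosen in these definitions.

\section{Gabor Frames for Quasicrystals}

\subsection{Existence of Almost Tight Frames}\label{existence}

\begin{proof}[Proof of Theorem \ref{frames}]
Let $\delta>0$. By \eqref{density} there is a ball $B$ such that the functions
$$m_T(w)=\frac{\#\big(T\cap(w-B)\big)}{D|B|}$$
satisfy $|m_T-1|\le\delta$ for all $T\in\Omega_\L$. Operator norms below are taken on $M^p$, and no choice will depend on $p$ or $T$. By Lemma \ref{schur},
\begin{equation}\label{lipschitz}
\|S^T_g-S^T_h\|\le K^2\big(\|g\|_{M^1}+\|h\|_{M^1}\big)\|g-h\|_{M^1}.
\end{equation}
Thus $u\mapsto S^T_{\pi(u)\phi}$ is norm continuous, and we may form the average
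$$\bar S^T=\frac1{D|B|}\int_BS^T_{\pi(u)\phi}\,du.$$

First we compare $\bar S^T$ with the identity. For $f\in M^p$ and $h\in M^1$, the function $F=Vf\cdot\overline{Vh}$ is integrable, and $\langle S^T_{\pi(u)\phi}f,h\rangle=\sum_{z\in T}F(z+u)$. Hence
$$\langle\bar S^Tf,h\rangle=\frac1{D|B|}\sum_{z\in T}\int_{z+B}F=\int m_TF,\qquad\text{while}\qquad\langle f,h\rangle=\int F.$$
Subtracting and taking $h=\pi(v)\phi$ gives $|V(\bar S^Tf-f)(v)|\le\delta\,(|Vf|*\gamma)(v)$. By Young's inequality, $\|\bar S^T-I\|\le2^d\delta$.

Next we replace the average by a Riemann sum. By uniform continuity, we can partition $B$ into Borel sets $E_1,\dots,E_N$ and choose $u_i\in E_i$ so that $\|\pi(u)\phi-\pi(u_i)\phi\|_{M^1}\le\delta$ for $u\in E_i$. Define
$$g_i=\left(\frac{|E_i|}{D|B|}\right)^{1/2}\pi(u_i)\phi.$$
Then $\sum_i\|g_i\|_2^2=1/D$, and by \eqref{lipschitz}
$$\|S^T-\bar S^T\|\le\frac1{D|B|}\sum_i\int_{E_i}\big\|S^T_{\pi(u_i)\phi}-S^T_{\pi(u)\phi}\big\|\,du\le\frac{2^{d+1}K^2\delta}{D}.$$
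Choosing $\delta$ with $2^d(1+2K^2/D)\,\delta\le\eps$ gives $\|S^T-I\|\le\eps$. In particular $S^T$ is invertible on every $M^p$. Since $S^T=\sum_iC_{g_i}^*C_{g_i}$ and each $C_{g_i}^*$ is bounded, the analysis map is bounded below.
\end{proof}

\subsection{Proof of Projectivity and the Dimension Formula}\label{projective}

\begin{proposition}\label{fgp}
Let $g_1,\dots,g_N$ be as in Theorem \ref{frames}. Then
\begin{equation}\label{idempotent}
P_{ij}(T,z)=\langle g_i,(S^T)^{-1}\pi(z)g_j\rangle
\end{equation}
defines a self-adjoint idempotent $P\in M_N(L^1_\sigma)$, and
$$\cH_\L\cong\cB^NP,\qquad\cH^1_\L\cong(L^1_\sigma)^NP,\qquad\cE_\L\cong\cA_\sigma^NP$$
as modules over $\cB$, $L^1_\sigma$ and $\cA_\sigma$ respectively.
\end{proposition}

\begin{proof}
By Lemma \ref{bracket}, the formula $S\Psi=\sum_i[\Psi,g_i]\,g_i$ defines a $\cB$-linear operator on $\cH_\L$. It acts by $(S\Psi)(T)=S^T\Psi(T)$, so $\|S-I\|\le\eps<1$. Since each $S^T$ is self-adjoint on $L^2$, \eqref{covariance} gives $[S\Phi,\Psi]=[\Phi,S\Psi]$. The norm convergent series
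$$Q=S^{-1/2}=\sum_{n\ge0}\binom{-1/2}{n}(S-I)^n$$
is therefore $\cB$-linear and satisfies $[Q\Phi,\Psi]=[\Phi,Q\Psi]$. This identity shows that $Q$ preserves $\cH^1_\L$, so $h_i=Qg_i$ lies in $\cH^1_\L$. For all $\Phi,\Psi\in\cH_\L$ we now have
\begin{equation}\label{parseval}
\sum_i[\Phi,h_i]\,h_i=QSQ\Phi=\Phi,\qquad\text{and hence}\qquad\sum_i[\Phi,h_i]*[h_i,\Psi]=[\Phi,\Psi].
\end{equation}

It follows that the matrix $([h_i,h_j])\in M_N(L^1_\sigma)$ is a self-adjoint idempotent. It equals $P$, by $[h_i,h_j]=[g_i,S^{-1}g_j]$ and \eqref{covariance}. Consider the module maps
$$\Phi\longmapsto\big([\Phi,h_i]\big)_i,\qquad(a_i)_i\longmapsto\sum_ia_ih_i$$
between $\cH_\L$ and $\cB^N$. One composite is the identity by \eqref{parseval}, and the other is right multiplication by $P$. This gives the first isomorphism. The maps restrict to $\cH^1_\L$ and $(L^1_\sigma)^N$, which gives the second. By \eqref{parseval}, the second isomorphism carries the bracket to the standard inner product $\sum_ia_i*b_i^*$. So the bracket is positive definite on $\cH^1_\L$, and completing gives the third.
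\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{fgp} shows that $\cE_\L$ is finitely generated and projective, and that
$$\dim\cE_\L=\sum_i\int_{\trans}\langle g_i,(S^T)^{-1}g_i\rangle\,d\mu(T).$$
On $L^2$ we have $(1+\eps)^{-1}I\le(S^T)^{-1}\le(1-\eps)^{-1}I$. Since $\sum_i\|g_i\|_2^2=1/D$ and $\mu$ is a probability measure,
$$\frac1{(1+\eps)D}\le\dim\cE_\L\le\frac1{(1-\eps)D}.$$
The module $\cE_\L$ does not depend on $\eps$. Letting $\eps\to0$ finishes the proof.
\end{proof}

Formula \eqref{idempotent} is the idempotent by which \cite{Kr} defines $[\cH_\L]$, so our class is the same as his. Moreover, the identity $\Psi=\sum_i[S^{-1}\Psi,g_i]\,g_i$ shows that the constant functions $g_i$ generate $\cH_\L$ over $\cB$ and $\cH_\L^1$ over $L^1_\sigma$.

\subsection{Idempotents from Arbitrary Frames}\label{arbitrary}

Any other frame can now be compared with ours. For this we use the regular representations $\lambda_T$ of $\cA_\sigma$ on $\ell^2(T)$, given by the matrices
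$$\lambda_T(a)_{w,z}=\sigma(w,z-w)\,a(T-w,z-w).$$
The row $w=0$ lets us regard any $a\in\cA_\sigma$ as a function on $R_\L$. Since $R_\L$ is amenable, $\cA_\sigma$ equals the reduced algebra, and so $\lambda_T$ is faithful when $T$ has dense orbit (see \cite{AR}, and \cite{Jau} for Delone groupoids). This applies to the translates of $\L$ in $\trans$.

\begin{proposition}\label{anyframe}
Let $f_1,\dots,f_M\in M^1$, with frame operators $S_f^T$, and suppose $\cG(f_1,\dots,f_M,\L)$ is a frame. Then $S^T_f$ is invertible on $L^2$ for every $T\in\trans$, and
$$P'_{jk}(T,z)=\langle f_j,(S_f^T)^{-1}\pi(z)f_k\rangle$$
is a projection in $M_M(\cA_\sigma)$ representing $[\cH_\L]$.
\end{proposition}

\begin{proof}
The matrix $U=([f_j,h_i])_{j,i}$ has entries in $L^1_\sigma$, and $UP=U$ by \eqref{parseval}. Given $T$, write $(e_\alpha)$ for the family $\pi(z)f_j$ and $(\eta_\beta)$ for the Parseval frame $\pi(z)h_i(T-z)=(S^T)^{-1/2}\pi(z)g_i$. As $c$ ranges over $\ell^2(T)^N$, the vector $y=\sum_\beta\bar c_\beta\eta_\beta$ ranges over $L^2$. By \eqref{gram},
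$$\lambda_T(U)c=\big(\langle e_\alpha,y\rangle\big)_\alpha,\qquad\langle\lambda_T(P)c,c\rangle=\|y\|_2^2.$$
Thus, for $A>0$, we have $\lambda_T(U^*U)\ge A\lambda_T(P)$ if and only if $S_f^T\ge AI$. By hypothesis and \eqref{covariance}, this holds for some $A$ when $T$ is a translate of $\L$. Faithfulness gives $U^*U\ge AP$, so it holds for every $T$.

Therefore $U^*U$ is invertible in $PM_N(\cA_\sigma)P$, and $W=U(U^*U)^{-1/2}$ satisfies $W^*W=P$. The operator $\lambda_T(WW^*)$ is the orthogonal projection onto the range $\{(\langle e_\alpha,y\rangle)_\alpha:y\in L^2\}$ of $\lambda_T(U)$. By the frame expansion, that projection has matrix $\langle e_\alpha,(S_f^T)^{-1}e_{\alpha'}\rangle$. Hence $WW^*=P'$.
\end{proof}

\begin{remark}\label{rows}
In \cite{Kr} the algebras $\cB$ and $L^1_\sigma$ are not distinguished, and Proposition \ref{fgp} covers either reading. The modules $\cH_\L$ and $\cH^1_\L$ do differ. If $T\in\trans$ has infinite orbit, choose $z_n\in T$ so that the sets $T-z_n$ have disjoint clopen neighborhoods $O_n$. Then $\Psi=\sum_nn^{-1/2}1_{O_n}\pi(z_n)^*\phi$ lies in $\cH_\L$. But $[\phi,\Psi](T,z_n)=n^{-1/2}$ is not square summable, so $[\phi,\Psi]\notin\cA_\sigma$.
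\end{remark}

\section{$K$-theory and Twisted Gap Labeling}\label{gap}

For completeness we derive the two theorems of \cite[Section 4]{Kr}, without the homotopy invariance theorem for cocycles used there. The methods in this section are standard; compare \cite{vE,PSB}, and see \cite{BM} for an approach through index theory.

Let $\Z^n$ act on a compact, metrizable, totally disconnected space $Y$, with a dense orbit and an invariant probability measure $\nu$. The transversal of a marked lattice is an example. For a cocycle $\theta$ on $\Z^n$, let $\cC_\theta=C(Y)\rtimes_\theta\Z^n$, with the trace $\tau$ induced by $\nu$. Denote by $r:C(Y)\to\cC_\theta$ and $j:A_\theta\to\cC_\theta$ the inclusions of $C(Y)$ and of the noncommutative torus.

The trace and the dual action of the $n$-torus define Connes' Chern character $\ch$ on the $K_0$-groups of both $A_\theta$ and $\cC_\theta$, with values in $\bigwedge^{\rm even}\R^n$ \cite{Con}. On a smooth projection $e$, its component of degree $2m$ is a constant times $\tau(e(de)^{2m})$, where $d$ differentiates the dual action. Elliott \cite{Ell} identifies $K_0(A_\theta)$ with $\bigwedge^{\rm even}\Z^n$ in such a way that $[1]=1$ and $\ch$ is contraction with the exponential of the two-form of $\theta$. Contraction with this exponential fixes the highest nonzero component of a class. So a class whose Chern character vanishes in positive degrees lies in $\Z[1]$. For $n=2$ we write $e^{2\pi i\theta}$ for the commutator of the generators, and then $\tau_*K_0(A_\theta)=\Z+\theta\Z$.

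\begin{theorem}[Kreisel]\label{ktheory}
On $K_0$, the map $j_*$ is injective and $\im j_*\cap\im r_*=\Z[1]$. If $n=2$, then $K_0(\cC_\theta)=\im j_*+\im r_*$.
\end{theorem}

\begin{proof}
The map $j$ is equivariant and preserves traces, so $\ch\circ j_*=\ch$. The dual action fixes $C(Y)$, so $\ch\circ r_*$ vanishes in positive degrees. Hence $j_*x\in\im r_*$ forces $x\in\Z[1]$. If in fact $j_*x=0$, then taking the trace gives $x=0$. This proves the first assertion.

Let $n=2$, and write $\cC_\theta=\cD\rtimes_\beta\Z$, where $\cD=C(Y)\rtimes\Z$ is generated by $C(Y)$ and the first unitary $u$. We have $K_1(C(Y))=0$, so the Pimsner--Voiculescu sequence \cite{PV} shows that $K_0(C(Y))\to K_0(\cD)$ is onto. It also identifies $K_1(\cD)$ with the functions in $C(Y,\Z)$ invariant under the first shift, sending $[u]$ to $\pm1$.

The automorphism $\beta$ acts on $C(Y)$ by the second shift and multiplies $u$ by a phase. Rotating that phase to $1$ shows that $\beta$ acts on $K_1(\cD)$ by the second shift. Because there is a dense orbit, the fixed subgroup is $\Z[u]$. The sequence for $\beta$ thus gives an exact sequence
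$$K_0(C(Y))\xrightarrow{\ r_*\ }K_0(\cC_\theta)\xrightarrow{\ \partial\ }\Z[u]\longrightarrow0.$$
By naturality and the same sequence for a one-point space, $\partial\circ j_*$ is onto. The second assertion follows.
\end{proof}

\begin{corollary}[Kreisel]
For a quasicrystal $\L\subset\Z^2$, the algebra $\cA_\theta=C^*(R_\L,\theta)$ satisfies
$$\Tr_*K_0(\cA_\theta)=\mu\big(C(\trans,\Z)\big)+\frac{\theta}{\Dens(\L)}\Z.$$
\end{corollary}

\begin{proof}
Let $Y$ be the closure of the $\Z^2$-orbit of $\L$. The transversal is clopen in $Y$, and by relative density finitely many of its translates cover $Y$. So $\cA_\theta$ is a full corner of $\cC_\theta$, and the two algebras have the same $K_0$. Also, every clopen subset of $Y$ is a finite disjoint union of translates of clopen subsets of $\trans$. By \eqref{density} we have $\nu(\trans)=D$. Hence $\Tr=\tau/D$ on the corner, and $\nu(C(Y,\Z))=D\,\mu(C(\trans,\Z))$. Theorem \ref{ktheory} gives $\tau_*K_0(\cC_\theta)=\nu(C(Y,\Z))+\theta\Z$, and we divide by $D$.
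\end{proof}

\section{Concluding Remarks}

The proof of Theorem \ref{frames} uses only uniform separation and the uniform density \eqref{density}. Neither repetitivity nor aperiodicity is needed anywhere. The density theorem for quasicrystals now comes out as a consequence: if $M$ windows in $M^1$ generate a frame over $\L$, then Proposition \ref{anyframe} gives $1/\Dens(\L)=\sum_j\Tr(P'_{jj})\le M$.

The method does not address two finer questions, neither of which is part of Theorem \ref{main}. It makes no attempt to keep the number of windows small; generation by a single element is studied in \cite{LMZ} using comparison of projections. And for an arbitrary frame it places the entries of $P'$ in $\cA_\sigma$ without proving that they are summable, for which one can appeal to \cite{GOR}.

\end{document}
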